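# A shifted-line proof of Pham's theorems on Falconer type functions and pinned distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A,B\subset\mathbb R^n$ be compact, with $B$ in a hyperplane and $\dim A+\dim B>n$. Pham showed that the distances from some point of $B$ to $A$ form a set of positive measure. He deduced this from a theorem on functions $P(x)\cdot Q(y)$, which rests on Falconer's exceptional set estimate for projections. We prove both theorems in full from Frostman's lemma and Plancherel's theorem. The technical step in the usual proof of Falconer's estimate is to pass from a tube in frequency space to its central line. We show that this step can be omitted, because almost any nearby parallel line serves equally well.

## 1. Introduction

Throughout, $n\ge2$, $\dim$ is Hausdorff dimension, and $\mathcal L^1$ is Lebesgue measure on $\mathbb R$. We prove the main theorem of [Ph] and the distance theorem that heads its abstract.

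**Theorem A** ([Ph, Theorem 1.1]). *Let $1\le m\le n$ and $1\le p\le n-1$, and let $U\subset\mathbb R^m$ and $V\subset\mathbb R^p$ be open. Let $P:U\to\mathbb R^n$ and $Q:V\to\mathbb R^n\setminus\{0\}$ be $C^1$ maps such that the derivatives of $P$ and $Q/|Q|$ have maximal rank everywhere. If $A\subset U$ and $B\subset V$ are compact and $\dim A+\dim B>n$, then for some $y\in B$,*
$$\mathcal L^1\{P(x)\cdot Q(y):x\in A\}>0.$$

**Theorem B** ([Ph, Theorem 1.6]). *Let $A,B\subset\mathbb R^n$ be compact, with $B$ contained in an affine hyperplane. If $\dim A+\dim B>n$, then for some $y\in B$,*
$$\mathcal L^1\{|x-y|:x\in A\}>0.$$

Pham observed that both reduce, by a change of variables, to the following form of Falconer's estimate. We write $\theta\cdot E=\{\theta\cdot x:x\in E\}$.

**Theorem C** (Falconer [Fa]). *Let $E\subset\mathbb R^n$ and $\Theta\subset S^{n-1}$ be compact, with $\dim E+\dim\Theta>n$. Then $\mathcal L^1(\theta\cdot E)>0$ for some $\theta\in\Theta$.*

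Theorem C is quoted without proof in [Ph]. It contains the whole difficulty: Theorem A gives it back when $P$ is the identity and $Q$ parametrizes a piece of the sphere. A simpler proof of Theorem A must therefore include a simpler proof of Theorem C.

### Previous work

The simplest complete proof of Theorems A and B that we know is Pham's reduction followed by the Fourier proof of Theorem C in [Ma1, Chapter 5]. That argument goes back to Falconer [Fa] and Peres and Schlag [PS, Proposition 6.1]. It is also the method of the recent extension [FO, Theorem 5.1]. Bright and Gan [BG] prove Falconer-type dimension estimates differently, by discretization and the high–low method.

Exceptional sets of pins were first estimated in [PS, Theorem 8.3]. As we recall, that work also considers pins on a hyperplane. The threshold $n$ in Theorems A and B is sharp [Ph, Section 5]. The recently announced resolution of Falconer's distance conjecture [OA] concerns the unpinned distances of a single set, and is not used here.

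### What is new

The statements are known, and our contribution is the proof. Let $\mu$ be a Frostman measure on $E$. The usual argument shows that $\widehat\mu$ is square integrable on a line $\mathbb R\theta$ through the origin. We use the following observation.

> If $\widehat\mu$ is square integrable on **any** line $\eta+\mathbb R\theta$ with $\widehat\mu(\eta)\ne0$, then $\theta\cdot E$ has positive measure.

The reason is that the complex measure $e^{-i\eta\cdot x}\,d\mu(x)$ is also carried by $E$. Once $\eta$ is free, we can average over it, and Tonelli's theorem produces a good line. We have not found this argument in the literature. The count of overlapping tubes in Step 2 below is Falconer's idea, and the changes of variables in Section 3 are Pham's.

Sections 2 and 3 are the complete proof, and Section 4 compares it with the known one. Section 5 contains two optional supplements: the nonempty-interior version, and a second proof that uses no Fourier transform.

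### Tools

We write $D(x,r)$ for a closed ball and $\widehat\mu(\xi)=\int e^{-i\xi\cdot x}\,d\mu(x)$. Constants implicit in $\lesssim$ may depend on $n$ and on the fixed exponents and measures. We use two textbook facts (see [Ma1, Chapters 2 and 3]).

* **Frostman's lemma.** If $K\subset\mathbb R^n$ is compact and $0<s<\dim K$, then $K$ carries a Borel probability measure $\mu$ with $\mu(D(x,r))\lesssim r^s$ for all $x\in\mathbb R^n$ and $r>0$.
* **Plancherel's theorem**, together with its standard consequence: a finite complex measure on $\mathbb R$ whose Fourier transform is in $L^2$ has a density in $L^2$.

## 2. Proof of Theorem C

The hypothesis forces both dimensions to be positive. Choose $0<s<\dim E$ and $0<t<\dim\Theta$ with $s+t>n$. Take probability measures $\mu$ on $E$ and $\nu$ on $\Theta$ with
$$\mu(D(x,r))\lesssim r^s,\qquad \nu(D(x,r))\lesssim r^t.$$

**Step 1. The standard bound on balls.** For $R\ge1$ let $h=R^n\mathbf 1_{D(0,1/R)}$. If $|\xi|\le R$, then $\widehat h(\xi)=\int h(x)\cos(\xi\cdot x)\,dx\gtrsim1$. By Plancherel's theorem,
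$$\int_{|\xi|\le R}|\widehat\mu(\xi)|^2\,d\xi\lesssim\|h*\mu\|_2^2\le\|h*\mu\|_\infty\|h*\mu\|_1\lesssim R^{n-s}.\tag{1}$$

**Step 2. Average over shifted lines.** Put
$$W(\xi)=(\mathcal L^1\times\nu)\{(r,\theta)\in\mathbb R\times\Theta:\ |\xi-r\theta|\le1\}.$$
Suppose $\xi\neq0$ and $|\xi-r\theta|\le1$. Then $\big||r|-|\xi|\big|\le1$, which confines $r$ to a set of length at most $4$. It follows that $\big|\xi\mp|\xi|\theta\big|\le2$ for one choice of sign, so $\theta$ lies within $2/|\xi|$ of $\pm\xi/|\xi|$. Hence $W(\xi)\lesssim\min(1,|\xi|^{-t})$.

By Tonelli's theorem, the substitution $\xi=\eta+r\theta$, and (1) with $R=2^j$,
$$\int_\Theta\int_{|\eta|\le1}\int_{\mathbb R}|\widehat\mu(\eta+r\theta)|^2\,dr\,d\eta\,d\nu(\theta)
=\int_{\mathbb R^n}|\widehat\mu(\xi)|^2W(\xi)\,d\xi
\lesssim\sum_{j\ge0}2^{j(n-s-t)}<\infty.\tag{2}$$

**Step 3. Use one of these lines.** By (2), there is $\theta\in\Theta$ such that the innermost integral is finite for almost every $\eta\in D(0,1)$. Since $\widehat\mu$ is continuous and $\widehat\mu(0)=1$, we can choose such an $\eta$ with $\widehat\mu(\eta)\ne0$.

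Let $\sigma$ be the image of the complex measure $e^{-i\eta\cdot x}\,d\mu(x)$ under $x\mapsto\theta\cdot x$. It is carried by the compact set $\theta\cdot E$, and
$$\widehat\sigma(r)=\int e^{-ir\theta\cdot x}e^{-i\eta\cdot x}\,d\mu(x)=\widehat\mu(\eta+r\theta).$$
Thus $\widehat\sigma\in L^2(\mathbb R)$, so $\sigma$ is absolutely continuous. Also $\sigma(\theta\cdot E)=\widehat\mu(\eta)\ne0$. Therefore $\mathcal L^1(\theta\cdot E)>0$. ∎

## 3. Proofs of Theorems A and B

Suppose the domain of a map $F$ is a countable union of pieces, on each of which
$$|F(x)-F(z)|\ge c|x-z|\tag{3}$$
for some $c>0$ depending on the piece. Then $\dim F(K)\ge\dim K$ for every subset $K$ of the domain. Indeed, $F$ has a Lipschitz inverse on each piece, and Hausdorff dimension is countably stable. This applies to any $C^1$ map on an open set with everywhere injective derivative, since (3) then holds on a small ball about each point.

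**Proof of Theorem A.** Put $q=Q/|Q|$. The derivatives of $P$ and $q$ are injective, so the compact sets $P(A)$ and $q(B)$ satisfy $\dim P(A)+\dim q(B)>n$. By Theorem C, $q(y)\cdot P(A)$ has positive measure for some $y\in B$. So does its dilate $Q(y)\cdot P(A)$. ∎

**Proof of Theorem B.** Write $x=(x',x_n)$. After a rigid motion, $B=B'\times\{0\}$ with $B'\subset\mathbb R^{n-1}$. Put
$$P(x)=(x',|x|^2),\qquad Q(y')=(-2y',1),\qquad q=Q/|Q|.$$
For $y=(y',0)$ we have
$$|x-y|^2=P(x)\cdot Q(y')+|y|^2.\tag{4}$$

The Jacobian determinant of $P$ is $2x_n$, which is nonzero off the hyperplane $\{x_n=0\}$. On that hyperplane, $P$ satisfies (3) with $c=1$. Hence $\dim P(A)\ge\dim A$, wherever $A$ lies.

The map $q$ has the smooth left inverse $\theta\mapsto-\theta'/(2\theta_n)$, defined on $\{\theta_n>0\}$. So its derivative is injective, and $\dim q(B')\ge\dim B$.

Apply Theorem C to $P(A)$ and $q(B')$. By (4), the set $\{|x-y|^2:x\in A\}$ has positive measure for some $y\in B$. Squaring maps null sets to null sets, so $\{|x-y|:x\in A\}$ has positive measure too. ∎

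The final assertion of [Ph, Theorem 1.6] is the case in which $B$ is the intersection of $A$ with a hyperplane.

## 4. Comparison with the known proof

The standard proof bounds
$$\iint|\widehat\mu(r\theta)|^2\,dr\,d\nu(\theta).$$
This is an integral over a cone that may have Lebesgue measure zero, so (1) does not apply to it directly. The gap is bridged in three steps:

1. Choose a Schwartz function $\varphi$ equal to $1$ on the support of $\mu$, so that $\widehat\mu$ is a constant multiple of $\widehat\varphi*\widehat\mu$.
2. Derive the local constancy inequality $|\widehat\mu|^2\lesssim|\widehat\varphi|*|\widehat\mu|^2$.
3. Use the rapid decay of $\widehat\varphi$, and estimate $\iint(1+|\xi-r\theta|)^{-N}\,dr\,d\nu(\theta)$ by decomposing the domain and summing the tails.

Our proof has no Schwartz cutoff, no local constancy inequality and no tails. All that remains of these steps is the bound on $W$, which is the innermost piece of the decomposition in item 3. In their place we use the identity $\widehat\sigma(r)=\widehat\mu(\eta+r\theta)$.

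The standard proof obtains an $L^2$ density for the projection of $\mu$ itself. Theorems A and B concern sets, so any nonzero absolutely continuous measure on the image is enough. This is why the three steps can be dropped.

There are two smaller savings. We do not need the Fourier transform of the Riesz kernel. Also, [Ph] makes a separate appeal to Falconer's theorem when $A$ lies in the hyperplane of pins, whereas (3) covers that case directly.

## 5. Two supplements

Nothing above depends on this section.

### 5.1. Nonempty interior

*If the sum of the dimensions exceeds $n+1$, then Theorems A, B and C hold with "nonempty interior" in place of "positive measure".* For Theorem C this is due to Peres and Schlag [PS]. For Theorem A it is [Ph, Theorem 3.1(ii)].

*Proof.* Choose $s,t$ as before with $s+t>n+1$, and fix $1<b<s+t-n$. Insert the weight $(1+|r|)^b$ on the left of (2). It is at most $(2+|\xi|)^b$, so the series becomes $\sum_j2^{j(n+b-s-t)}$, which converges.

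Step 3 now gives a nonzero $\sigma$ with $\int|\widehat\sigma(r)|^2(1+|r|)^b\,dr<\infty$. By Cauchy–Schwarz, $\widehat\sigma\in L^1$. By Fourier inversion, $\sigma$ has a continuous density. This density vanishes off the compact set $\theta\cdot E$ and is not identically zero, so $\theta\cdot E$ contains an interval. Section 3 then applies, because nonconstant affine maps and the square root send intervals to intervals. ∎

We do not treat the dimension bounds of [Ph, Theorem 3.1(iii)] or that paper's results involving Fourier dimension.

### 5.2. A proof without the Fourier transform

Mattila remarks in [Ma2, Section 3] that the proof of Falconer's estimate requires the Fourier transform. The following proof of Theorem C, and hence of Theorems A and B, avoids it. It is longer than Section 2, but needs only Frostman's lemma and elementary real analysis.

The scheme of dyadic scales, vanishing moments and regularity in the parameter comes from [PS]. Summing $L^1$ norms over scales to obtain absolute continuity is standard; see for instance [ARW]. The point here is that in $L^1$ a trivial Lipschitz bound supplies all the regularity needed.

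**Setup.** Rescale so that $E\subset D(0,1)$, and take $\mu,\nu,s,t$ as in Section 2. Fix $a$ with $n-t<a<s$, so that $1<a<n$. Summing the Frostman bound over dyadic annuli gives
$$\iint|x-z|^{-a}\,d\mu(x)\,d\mu(z)<\infty.$$
For $v\in\mathbb R^n$, let $\mu_v$ be the image of $\mu$ under $x\mapsto v\cdot x$. For a function $f$ on $\mathbb R$, write $f_\delta(u)=\delta^{-1}f(u/\delta)$.

Choose a real smooth $\phi$ supported in $[-1,1]$ with $\int\phi=1$ and $\int u^k\phi(u)\,du=0$ for $1\le k<n$. A nonnegative bump times a suitable polynomial of degree less than $n$ will do, since the linear system for the coefficients has a positive definite Gram matrix. Then $\psi=\phi_{1/2}-\phi$ is orthogonal to all polynomials of degree less than $n$, and so is $K(u)=\int\psi(w)\psi(w+u)\,dw$. For $0<\delta\le1$ put
$$N(v,\delta)=\|\psi_\delta*\mu_v\|_1=\|\phi_{\delta/2}*\mu_v-\phi_\delta*\mu_v\|_1.$$

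**The Lebesgue average.** Let $\gamma$ be the standard Gaussian measure on $\mathbb R^n$, and let $g$ be the standard Gaussian density on $\mathbb R$. Suppose $d=|x-z|>0$. Under $\gamma$, the variable $v\cdot(x-z)$ is a centred Gaussian of variance $d^2$. Therefore
$$\left|\int K_\delta(v\cdot(x-z))\,d\gamma(v)\right|
=\frac1d\left|\int K(u)\,g(\delta u/d)\,du\right|
\lesssim\frac1d\min\{1,(\delta/d)^n\}\le\delta^{a-1}d^{-a}.$$
The bound $(\delta/d)^n$ comes from subtracting from $g$ its Taylor polynomial of degree $n-1$ at $0$.

Expanding the square gives
$$\|\psi_\delta*\mu_v\|_2^2=\iint K_\delta(v\cdot(x-z))\,d\mu(x)\,d\mu(z).$$
For $|v|\le3$, the function $\psi_\delta*\mu_v$ is supported in $[-4,4]$. Cauchy–Schwarz and Fubini's theorem now give
$$\int_{|v|\le3}N(v,\delta)^2\,dv\lesssim\int\|\psi_\delta*\mu_v\|_2^2\,d\gamma(v)\lesssim\delta^{a-1}.\tag{5}$$

**The Lipschitz bound.** Let $L=\|\psi\|_1+\|\psi'\|_1$. Translating $\psi_\delta$ by $u$ changes it by at most $L|u|/\delta$ in $L^1$. Hence
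$$N(v,\delta)\le L,\qquad |N(v,\delta)-N(w,\delta)|\le L|v-w|/\delta.$$
So $N(\cdot,\delta)\ge N(v,\delta)/2$ on the ball about $v$ of radius $\delta N(v,\delta)/(2L)\le\delta$. It follows that
$$N(v,\delta)^{n+2}\lesssim\delta^{-n}\int_{D(v,\delta)}N(w,\delta)^2\,dw.\tag{6}$$

**Conclusion.** Let $\lambda$ be the image of the probability measure $dr\,d\nu(\theta)$ on $[1,2]\times\Theta$ under $(r,\theta)\mapsto r\theta$. The identity
$$|r\theta-r_0\theta_0|^2=(r-r_0)^2+rr_0|\theta-\theta_0|^2$$
shows that $\lambda(D(w,\delta))\lesssim\delta^{1+t}$ for all $w$. Integrating (6) against $\lambda$ and using (5), we obtain
$$\int N(v,\delta)^{n+2}\,d\lambda(v)\lesssim\delta^{-n}\,\delta^{1+t}\,\delta^{a-1}=\delta^{a+t-n}.$$
The exponent is positive, so Hölder's inequality gives $\sum_{j\ge0}\int N(v,2^{-j})\,d\lambda(v)<\infty$.

Thus for some $v=r\theta$, with $r\in[1,2]$ and $\theta\in\Theta$, the sequence $\phi_{2^{-j}}*\mu_v$ is Cauchy in $L^1$. It also converges weakly to $\mu_v$. So $\mu_v$ is an absolutely continuous probability measure carried by $r(\theta\cdot E)$, and $\mathcal L^1(\theta\cdot E)>0$. ∎
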